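\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}

\title[A short proof of generalized Koszul duality]{A Short Proof of Generalized Koszul Duality and Its Application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Koszul algebra whose degree $0$ part is self-injective. We give a short proof of Li's duality between Koszul modules over $A$ and over its Yoneda algebra, using only the long exact sequence and the functoriality of $\Ext$. We also give short proofs of Li's comparison with the classical theory, which needs no directedness hypothesis, and of his theorems on directed categories and finite free EI categories.
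\end{abstract}
\maketitle

\section{Introduction}

In modular characteristic, a graded category algebra of a finite EI category has a degree $0$ part that is self-injective but seldom semisimple. The classical Koszul theory of \cite{BGS,GM} does not apply to such algebras, and Li \cite{Li1} developed a theory that does. This paper simplifies the proofs of its principal results.

Other theories with a non-semisimple base are available. Woodcock \cite{Woodcock} asks for projectivity over the base on both sides, and Madsen \cite{Madsen} for a base of finite global dimension. Green, Reiten and Solberg \cite{GRS} work in a much wider framework. Positselski \cite{Pos2} obtains the duality for rings projective over an arbitrary base by way of quadratic duality. Li himself weakened the self-injectivity hypothesis in \cite{Li2}, keeping his original argument.

A graded module $M$ over $A=\bigoplus_{i\geqslant0}A_i$ is \textit{Koszul} if it has a \textit{linear} resolution, that is, a graded projective resolution $P^\bullet$ with $P^i$ generated in degree $i$. The algebra $A$ is \textit{Koszul} if the module $A_0$ is. Put $\Gamma=\Ext_A^*(A_0,A_0)$ and $E=\Ext_A^*(-,A_0)$, both graded by cohomological degree, and put $E_\Gamma=\Ext^*_\Gamma(-,\Gamma_0)$. We regard the following duality, Theorem 4.1 of \cite{Li1}, as the main theorem of that paper.

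\begin{theorem}\label{duality}
Let $A$ be a Koszul algebra with $A_0$ self-injective. Then $\Gamma$ is Koszul, and $\Ext^*_\Gamma(\Gamma_0,\Gamma_0)\cong A$ as graded algebras. The functor $E$ is a duality from Koszul $A$-modules to Koszul $\Gamma$-modules, and there is a natural isomorphism of graded $A$-modules $M\cong E_\Gamma EM$.
\end{theorem}

The proof in \cite{Li1,Li2} is modelled on the work of Green and Mart\'inez-Villa \cite{GM}. It uses projective covers and the horseshoe lemma to show that truncations of Koszul modules are Koszul. It then uses a separate theorem on the generation of $\Ext$ modules to identify the syzygies of $EM$ (see \cite[2.9, 2.10, 2.13, 2.16, 2.17]{Li1}).

We arrive at the same resolution of $EM$ as Li does, but need neither step. Its exactness follows from one count of internal degrees, the argument that identifies cellular with singular homology. For biduality, we regard an element of $M$ as a map out of $A$ and apply $E$ to that map. Compatibility with products and the equivalence of categories are then formal. The whole proof consists of Lemma~\ref{proj} and Section~3.

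The chief application in \cite{Li1} compares the generalized and classical theories for directed categories. We prove it in the following wider form.

\begin{theorem}\label{comparison}
Let $A_0$ be self-injective, let $S\subseteq A_0$ be a semisimple subalgebra containing $1$, and put $D=S\oplus A_1\oplus A_2\oplus\cdots$. Then:
\begin{enumerate}
\item $A$ is Koszul if and only if $A$ is projective over $A_0$ and $D$ is Koszul.
\item If $A$ is Koszul, a graded $A$-module is Koszul if and only if it is projective over $A_0$ and Koszul over $D$.
\end{enumerate}
\end{theorem}

Li's proof \cite[5.12, 5.13]{Li1} is an induction on the number of objects; see \cite[Theorem 1.2]{GL} for a version with infinitely many objects. The principle that Koszulity of a ring does not depend on its degree $0$ part is due to Positselski \cite[Sections 5 and 7]{Pos1}, who establishes it through exact categories. Our proof rests on the remark that $\bigoplus_{i\geqslant1}A_i$ is at once the syzygy of $A_0$ over $A$ and of $S$ over $D$. It treats all Koszul modules in a single induction, as is done with Koszul filtrations \cite{CTV}.

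Section 2 contains three elementary facts on Koszul modules, and Section 3 proves Theorem~\ref{duality}. Section 4 proves Theorem~\ref{comparison} and Theorems 1.1--1.3 of \cite{Li1}. Section 5 proves Theorems 1.4 and 1.5 of \cite{Li1}. No result of \cite{Li1} or \cite{Li2} is assumed.

Our conventions are as follows. The ground field $k$ is arbitrary, and modules are left modules. Graded algebras and modules have finite-dimensional components, and graded modules are bounded below. We write $R=A_0$, $J=\bigoplus_{i\geqslant1}A_i$, $M[s]_i=M_{i-s}$ and $M_{\geqslant n}=\bigoplus_{i\geqslant n}M_i$. The component $M_n$ is regarded as the $A$-module $M_{\geqslant n}/M_{\geqslant n+1}$. The functors $\Hom$ and $\Ext$ ignore gradings, while $\hom$ and $\ext$ respect them, as do morphisms of Koszul modules. Yoneda products are computed by lifting a cocycle to a map of resolutions commuting with the differentials. We fix the sign of the connecting map for $E$ by taking it to be right multiplication by the class of the extension, so that it is $\Gamma$-linear.

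\section{Generalized Koszul Modules}

From now on $R$ is self-injective. Thus an $R$-module of finite projective dimension is projective, and every finite-dimensional $R$-module embeds in a free one.

For a graded module $X$, a graded projective resolution gives
\[
\Ext^i_A(X,R)=\prod_j\ext^i_A(X,R[j]).
\]
We say that the $j$-th factor has \textit{weight} $j$. Long exact sequences of graded modules preserve weights, and Yoneda products add them. If $P^\bullet$ is a linear resolution of $M$, then $\Hom_A(P^i,R)$ has weight $i$. The differentials of $\Hom_A(P^\bullet,R)$ therefore vanish, and
\begin{equation}\label{pure}
\Ext^i_A(M,R)=\Hom_A(P^i,R)\ \text{ is finite-dimensional and of weight } i.
\end{equation}

If $M$ is generated in degree $0$ and $M_0$ is projective over $R$, define $\Omega M$ by
\begin{equation}\label{syz}
0\to\Omega M\to P_M=A\otimes_RM_0\to M\to0.
\end{equation}
Here $P_M$ is a summand of some $A^m$, and $(\Omega M)_0=0$. A linear resolution of $M$ has $P^0_0\cong M_0$, so it begins with \eqref{syz}. Hence $\Omega M[-1]$ is Koszul whenever $M$ is. Note that $\Omega R=J$.

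\begin{lemma}\label{proj}
If $A$ is Koszul, then $A$ is projective over $R$. If $A$ is projective over $R$, then so is every Koszul module.
\end{lemma}

\begin{proof}
In a linear resolution, $P^i_n$ is a summand of a sum of copies of $A_{n-i}$, and is zero for $i>n$. For $n\geqslant1$, the resolution of $R$ gives an exact sequence
\[
0\to P^n_n\to\cdots\to P^1_n\to A_n\to0.
\]
If $A_0,\dots,A_{n-1}$ are projective, then $A_n$ has finite projective dimension and so is projective. The first claim follows by induction. The second follows in the same way from $0\to P^n_n\to\cdots\to P^0_n\to M_n\to0$.
\end{proof}

The rest of this section is needed only for the applications. Put
\[
t_i(X)=\sup\{j:\ext_A^i(X,R[j])\neq0\}.
\]
For an exact sequence $0\to L\to M\to N\to0$, the long exact sequence gives
\begin{equation}\label{ineq}
\begin{aligned}
t_i(M)&\leqslant\max\{t_i(L),t_i(N)\},\\
t_i(L)&\leqslant\max\{t_i(M),t_{i+1}(N)\},\\
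t_{i+1}(N)&\leqslant\max\{t_{i+1}(M),t_i(L)\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{criterion}
Let $A$ and $M=M_{\geqslant0}$ be projective over $R$. Then $M$ is Koszul if and only if $t_i(M)\leqslant i$ for all $i$.
\end{lemma}

\begin{proof}
Necessity is \eqref{pure}. Conversely, $t_0(M)\leqslant0$ says that $\Hom_R((M/JM)_j,R)=0$ for $j>0$. So $(M/JM)_j=0$ for $j>0$, and $M$ is generated in degree $0$. The sequence \eqref{syz} splits over $R$, so $\Omega M$ is projective over $R$. By \eqref{ineq}, $t_i(\Omega M)\leqslant i+1$. Thus $\Omega M[-1]$ satisfies the same hypotheses as $M$, and iteration produces a linear resolution.
\end{proof}

As in \cite{Li1}, a module $M$ is \textit{quasi-Koszul} if $\Gamma_1\cdot\Ext^i_A(M,R)=\Ext^{i+1}_A(M,R)$ for all $i\geqslant0$, and the algebra $A$ is \textit{quasi-Koszul} if the module $R$ is.

\begin{proposition}\label{quasi}
Let $A$ be generated in degrees $0$ and $1$ and projective over $R$. A module $M$ generated in degree $0$ is Koszul if and only if it is quasi-Koszul and projective over $R$.
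\end{proposition}

\begin{proof}
The space $\Hom_A(M,R)$ has weight $0$, and $\Gamma_1$, a quotient of $\Hom_A(J,R)$, has weight $1$. So if $M$ is quasi-Koszul, $\Ext^i_A(M,R)$ has weight $i$. Lemma~\ref{criterion} now gives sufficiency.

Let $M$ be Koszul. It is projective over $R$ by Lemma~\ref{proj}. Any graded extension $0\to R[1]\to X\to M_{\geqslant1}\to0$ splits: project $X$ onto $X_1$, and retract $X_1$ onto the injective $R$-module $R[1]$. Hence every class in $\Ext^1_A(M,R)=\ext^1_A(M,R[1])$ is pulled back from $M_0$. Since $M_0$ is a summand of some $R^m$, we get $\Ext^1_A(M,R)=\Gamma_1\cdot\Hom_A(M,R)$. Finally, shifting a linear resolution gives $(EM)_{\geqslant1}\cong E(\Omega M)[1]$ as $\Gamma$-modules, so the higher degrees follow by induction.
\end{proof}

\section{Generalized Koszul Duality}

In this section $A$ is a Koszul algebra and $M$ is a Koszul module. By \eqref{pure}, $\Gamma$ and $EM$ have finite-dimensional components. The algebra $\Gamma_0\cong R^{\op}$ is self-injective.

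\begin{proposition}\label{resolution}
The sequences $0\to M_{\geqslant n+1}\to M_{\geqslant n}\to M_n\to0$ induce exact sequences of graded $\Gamma$-modules
\begin{equation}\label{ses}
0\to E(M_{\geqslant n+1})[1]\to E(M_n)\to E(M_{\geqslant n})\to0\qquad(n\geqslant0).
\end{equation}
These splice to a linear resolution
\begin{equation}\label{res}
\cdots\to E(M_2)[2]\to E(M_1)[1]\to E(M_0)\to EM\to0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{proj}, $M_n$ is a summand of some $R[n]^m$. So $E(M_n)$ is a summand of $\Gamma^m$, and $\Ext^i_A(M_n,R)$ has weight $i+n$. We claim that $\Ext^i_A(M_{\geqslant n},R)$ also has weight $i+n$.

Fix $i$ and $j$, and put $h(n)=\ext^i_A(M_{\geqslant n},R[j])$. The exact sequence
\[
\ext^i_A(M_n,R[j])\to h(n)\to h(n+1)\to\ext^{i+1}_A(M_n,R[j])
\]
shows that $h(n)\cong h(n+1)$ unless $n$ or $n+1$ equals $j-i$. If $0\leqslant n<j-i$, then $h(n)\cong h(0)$, which is zero because $M$ is Koszul. If $n>j-i$, then $h(n)\cong h(N)$ for all large $N$. This is zero because, for $N>j$, the module $M_{\geqslant N}$ has a projective resolution lying in degrees greater than $j$. The claim is proved.

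The restriction $\Ext^i_A(M_{\geqslant n},R)\to\Ext^i_A(M_{\geqslant n+1},R)$ thus goes from weight $i+n$ to weight $i+n+1$, and so vanishes. The long exact sequence therefore breaks up into \eqref{ses}.
\end{proof}

In particular $EM$ is Koszul. For $M=A$, the augmentation $\Gamma=E(A_0)\to EA$ identifies $EA=\Hom_A(A,R)$ with $\Gamma_0$. Hence $\Gamma$ is a Koszul algebra. Applying \eqref{pure} over $\Gamma$ to the resolution \eqref{res}, we obtain
\[
\Ext^n_\Gamma(EM,\Gamma_0)=\Hom_\Gamma(E(M_n),EA).
\]
For $m\in M_n$, let $\widehat m\colon A\to M_n$ be the $A$-linear map sending $1$ to $m$. Define
\[
\eta_M\colon M\to E_\Gamma EM,\qquad \eta_M(m)=E(\widehat m).
\]

\begin{proposition}\label{eta}
The map $\eta_M$ is bijective and natural in $M$. It satisfies $\eta_A(a)\cdot\eta_M(m)=\eta_M(am)$ for all $a\in A$ and $m\in M$.
\end{proposition}

\begin{proof}
The map $E\colon\Hom_A(A,V)\to\Hom_\Gamma(EV,EA)$ is bijective for $V=R$, with inverse given by evaluation at $1\in\Gamma$. By additivity it is bijective for $V=M_n$. So $\eta_M$ is bijective.

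Let $L$ be Koszul, and let $f\colon L\to M$ be an $A$-linear map raising degrees by $n\geqslant0$, with components $f_i\colon L_i\to M_{i+n}$. Connecting maps are natural, so the maps $E(f_i)\colon E(M_{i+n})\to E(L_i)$ commute with the differentials of the resolutions \eqref{res}. For $x\in L_i$ we have
\begin{equation}\label{key}
\eta_L(x)\circ E(f_i)=E(f_i\circ\widehat x)=\eta_M(f(x)).
\end{equation}
When $n=0$, the $E(f_i)$ lift $Ef$, and \eqref{key} says that $\eta$ is natural.

Now fix $m\in M_n$, and take $L=A$ and $f(a)=am$. Since $\eta_A(1)$ is the augmentation, \eqref{key} with $x=1$ says that the $E(f_i)$ lift the cocycle $\eta_M(m)$. The left side of \eqref{key} with $x=a$ is then, by definition, the Yoneda product $\eta_A(a)\cdot\eta_M(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
By Proposition~\ref{eta}, $\eta_A$ is an isomorphism of graded algebras from $A$ to $\Gamma'=\Ext^*_\Gamma(\Gamma_0,\Gamma_0)$, and $\eta_M$ is a natural isomorphism of graded modules over it. So $E_\Gamma E$ is an equivalence from Koszul $A$-modules to Koszul $\Gamma'$-modules. The algebra $\Gamma$ satisfies the same hypotheses as $A$, so $E_{\Gamma'}E_\Gamma$ is an equivalence too. Thus $E_\Gamma$ has both a right and a left quasi-inverse. It is therefore a duality, and hence so is $E$.
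\end{proof}

\begin{remark}
Self-injectivity entered this section only through Lemma~\ref{proj}. Moreover, \eqref{pure} shows that $\Gamma$ and $EM$ are always projective over $\Gamma_0$. So for any finite-dimensional $R$ over which the Koszul algebra $A$ is projective, the same proof gives a duality between Koszul modules that are projective over the degree $0$ parts. Lemma~\ref{proj} needs only that $R$ have finitistic dimension $0$, so \cite[Theorem 1.2]{Li2} follows as well.
\end{remark}

\begin{remark}
In \cite{Li1}, full faithfulness is deduced from an isomorphism $\hom_A(L,M)\cong\Hom_R(L_0,M_0)$. This fails for $A=M=k[x]$ and $L=k$. The naturality of $\eta$ replaces that step.
\end{remark}

\section{Application to Directed Categories}

Let $\C$ be a $k$-linear category with finitely many objects and finite-dimensional morphism spaces, identified with the algebra $\bigoplus_{x,y}\C(x,y)$. It is \textit{directed} if its objects are partially ordered so that $\C(x,y)\neq0$ implies $x\leqslant y$. Put $\C_0=\bigoplus_x\C(x,x)$. The \textit{standard module} of a primitive idempotent $e\in\C(x,x)$ is
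\[
\Delta_e=\C e\Big/\sum_{y\nleqslant x}\C1_y\C e.
\]
One calls $\C$ \textit{standardly stratified} if every $\C e$ has a filtration by standard modules. The next proposition does not require $\C_0$ to be self-injective.

\begin{proposition}[{\cite[Theorems 1.1 and 1.2(1)]{Li1}}]\label{strat}
A directed category $\C$ is standardly stratified if and only if it is projective over $\C_0$, that is, if and only if every $\C(x,y)$ is projective over $\C(y,y)$.
\end{proposition}

\begin{proof}
The submodule factored out of $\C e$ is $\bigoplus_{y>x}1_y\C e$. So $\Delta_e=\C(x,x)e$, and the standard modules are the indecomposable projective $\C_0$-modules. A module filtered by them is projective over $\C_0$.

Conversely, list the objects as $x_1,x_2,\dots$, with larger objects before smaller ones. Any module $X$ is filtered by the submodules $1_{x_1}X\oplus\cdots\oplus1_{x_r}X$, with quotients $1_{x_r}X$. If $X$ is projective over $\C_0$, these quotients are direct sums of standard modules.
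\end{proof}

A \textit{graded} directed category has degree $0$ part $\C_0$ and is generated in degrees $0$ and $1$. Lemma~\ref{proj} and Propositions~\ref{quasi} and~\ref{strat} give the following at once.

\begin{corollary}[{\cite[Theorem 1.2(2),(3)]{Li1}}]
A graded directed category $\C$ with $\C_0$ self-injective is Koszul if and only if it is standardly stratified and quasi-Koszul. If $\C$ is standardly stratified, a module generated in degree $0$ is Koszul if and only if it is quasi-Koszul and projective over $\C_0$.
\end{corollary}

We turn to the comparison with the classical theory.

\begin{proof}[Proof of Theorem~\ref{comparison}]
In this proof $t_i$ is computed over $D$, while $P_M$ and $\Omega M$ are formed over $A$. Since $S$ is semisimple, Lemma~\ref{criterion} says that a $D$-module $X=X_{\geqslant0}$ is Koszul exactly when $t_i(X)\leqslant i$ for all $i$. The $D$-module $A/D$ is concentrated in degree $0$, so it is a summand of some $S^m$. Applying \eqref{ineq} to $0\to D\to A\to A/D\to0$, we get for each $i$:
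\begin{equation}\label{star}
\text{if } t_i(S)\leqslant i,\ \text{ then } t_i(A)\leqslant i,\ \text{ and hence } t_i(P_M)\leqslant i \text{ for all } P_M.
\end{equation}

Suppose that $A$ is Koszul. By Lemma~\ref{proj}, all Koszul $A$-modules, including $A$, are projective over $R$. We show by induction on $i$ that $t_i(S)\leqslant i$ and that $t_i(M)\leqslant i$ for all Koszul $A$-modules $M$. For $i=0$ this holds because $M=M_0+JM_0$.

Assume it for $i$. The $A$-modules $J[-1]$ and $\Omega M[-1]$ are Koszul, so $t_i(J)$ and $t_i(\Omega M)$ are at most $i+1$. The sequence $0\to J\to D\to S\to0$ gives $t_{i+1}(S)\leqslant i+1$. By \eqref{star} and \eqref{syz},
\[
t_{i+1}(M)\leqslant\max\{t_{i+1}(P_M),t_i(\Omega M)\}\leqslant i+1.
\]
This proves the ``only if'' parts of (1) and (2).

Now suppose that $A$ is projective over $R$ and that $D$ is Koszul. Let $M$ be a graded $A$-module that is projective over $R$ and Koszul over $D$. Then $M$ is generated in degree $0$, and $\Omega M$ is projective over $R$. By \eqref{star} and \eqref{syz},
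\[
t_i(\Omega M)\leqslant\max\{t_i(P_M),t_{i+1}(M)\}\leqslant i+1.
\]
So $\Omega M[-1]$ has the same two properties as $M$, and iteration gives a linear resolution over $A$. This applies to $M=R$, which over $D$ is a summand of some $S^m$. The ``if'' parts follow.
\end{proof}

Taking $S=\bigoplus_xk1_x$ and using Proposition~\ref{strat}, we recover Li's correspondence.

\begin{corollary}[{\cite[Theorem 1.3]{Li1}}]
Let $\C$ be a graded directed category with $\C_0$ self-injective. Let $\mathcal D\subseteq\C$ have endomorphism rings $k1_x$ and the same morphisms between distinct objects. Then $\C$ is Koszul if and only if it is standardly stratified and $\mathcal D$ is classically Koszul. In that case a graded $\C$-module is Koszul if and only if it is projective over $\C_0$ and Koszul over $\mathcal D$.
\end{corollary}

\section{Finite EI Categories}

Let $\E$ be a finite skeletal category in which the endomorphisms of each object $x$ form a group $G_x$. A non-isomorphism is \textit{unfactorizable} if it is not a composite of two non-isomorphisms. The category is \textit{free} if factorizations into unfactorizable morphisms are unique up to replacing consecutive factors $\beta,\alpha$ by $\beta h^{-1},h\alpha$, with $h$ an automorphism.

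Assume that $\E$ is free, and grade $A=k\E$ by the number of factors. Then $R=\prod_xkG_x$ is self-injective. Uniqueness of factorization says that $A$ is the tensor algebra of $A_1$ over $R$ (cf.\ \cite[Proposition 2.2]{CW}). In particular
\begin{equation}\label{tensor}
J\cong A\otimes_RA_1.
\end{equation}

An object $x$ is \textit{left} (resp.\ \textit{right}) \textit{regular} if every morphism with target (resp.\ source) $x$ has a stabilizer in $G_x$ whose order is invertible in $k$. A permutation module $k[G/H]$ is projective exactly when $|H|$ is invertible. So these conditions say that $1_xA$ (resp.\ $A1_x$) is a projective left (resp.\ right) $kG_x$-module. By Proposition~\ref{strat}, $A$ is standardly stratified exactly when all objects are left regular. This is also the criterion for $\E$ to be standardly stratified in Webb's sense \cite[Theorem 2.5]{Webb}.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{Li1}}]
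For a finite free EI category $\E$ and $A=k\E$, the following are equivalent:
\begin{enumerate}
\item $\pd_AR<\infty$;
\item $\pd_AR\leqslant1$;
\item $\E$ is standardly stratified;
\item $A$ is Koszul.
\end{enumerate}
Furthermore, $A$ is quasi-Koszul if and only if $\Gamma_i=0$ for all $i\geqslant2$. This holds whenever each object is left or right regular.
\end{theorem}

\begin{proof}
Condition (3) means that $A$ is projective over $R$. If it holds, then by \eqref{tensor} $J$ is projective and generated in degree $1$, which gives (2) and (4). Clearly (2) implies (1), and (4) implies (3) by Lemma~\ref{proj}. Under (1), $J$ has a finite graded projective resolution lying in positive degrees. Its degree $n$ part resolves $A_n$ by summands of sums of copies of $A_0,\dots,A_{n-1}$. The induction of Lemma~\ref{proj} then gives (3).

Next, $\Gamma_{i+1}=\Ext^i_A(J,R)$ for $i\geqslant1$. An extension $0\to R\to X\to J\to0$ of $A$-modules has an $R$-linear section, since $R$ is self-injective. By \eqref{tensor}, the restriction of this section to $A_1$ extends to an $A$-linear section. Hence $\Gamma_2=0$, and the criterion for $A$ to be quasi-Koszul follows from the definition.

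Finally, suppose that each object is left or right regular. For $i>0$,
\[
\Tor^R_i(A,A_1)=\bigoplus_x\Tor_i^{kG_x}(A1_x,1_xA_1)=0,
\]
because in each summand one argument is projective. So $A\otimes_R-$ carries a projective resolution of $A_1$ to one of $J$. Therefore $\Gamma_{i+1}=\Ext^i_R(A_1,R)=0$ for $i\geqslant1$.
\end{proof}

\end{document}
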